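\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that the Hilbert scheme of $11$ points\\ in $\A^3$ is irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Douvropoulos,
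Jelisiejew, N{\o}dland, and Teitler that the Hilbert scheme of $11$ points on a
smooth threefold is irreducible. The main tool is a vector field on a scheme of
commuting matrices. With one more page, the method also settles the case of
$12$ points.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $H_n^d$ for the Hilbert scheme of subschemes of length $d$ in $\A^n$.
It is irreducible exactly when all these subschemes are \emph{smoothable},
that is, limits of $d$ distinct points. In that case the same holds on every
smooth irreducible quasi-projective variety of dimension $n$.

For $n\leq 2$ irreducibility always holds, by Fogarty~\cite{Fogarty}.
For $n\geq 4$ it holds if and only if $d\leq 7$, by Mazzola~\cite{Mazzola} and
Iarrobino and Emsalem~\cite{IE}; see also~\cite{CEVV}. For $n=3$,
Iarrobino~\cite{Iarrobino} showed that it fails when $d\geq 78$. Borges dos
Santos, Henni, and Jardim~\cite{BHJ} deduced it for $d\leq 10$ from
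{\v S}ivic's work on commuting matrices~\cite{Sivic12}. Douvropoulos,
Jelisiejew, N{\o}dland, and Teitler~\cite{DJNT} then settled the next case.

\begin{theorem}[\cite{DJNT}]\label{thm:main}
For every smooth irreducible threefold $X$, the Hilbert scheme of $11$ points
of $X$ is irreducible and has dimension $33$.
\end{theorem}

Their proof takes the case $d\leq 10$ as known, goes through fifteen Hilbert
functions, and relies on computer calculations of tangent spaces and
deformations. The proof given here treats all $d\leq 11$ at once. It needs no
list of Hilbert functions, no computer, and no earlier irreducibility result.

Section~\ref{sec:prereq} fixes the background, Section~\ref{sec:methods}
develops two ways to deform commuting matrices, and Section~\ref{sec:proof}
proves Theorem~\ref{thm:main}. Section~\ref{sec:12}, which is not needed for
the theorem, goes one step further.

\begin{proposition}\label{prop:12}
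For every smooth irreducible threefold $X$, the Hilbert scheme of $12$ points
of $X$ is irreducible and has dimension $36$.
\end{proposition}

This appears to be new: the recent paper~\cite{Sivic26} gives $d\leq 11$ as the
known range.

Our strategy is to study a smallest counterexample. Let $T=\kk[x,y,z]$ and
$\mm=(x,y,z)$. Call an $\mm$-primary ideal $I\subset T$ \emph{critical} if it
is not smoothable but every ideal of $T$ of smaller colength is. We bound the
Hilbert function $\vh$ of a critical ideal from below in three steps, listed in
Table~\ref{table}. Together they give colength at least $12$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Bound & Method & Section\\
\midrule
$\vh(1)=3$ and $\vh(2)\geq 5$ & Jacobian minors & \S\ref{sec:ranktwo}\\
$\vh(2)+\vh(4)\geq 6$ & moving one quadric & \S\ref{sec:short}\\
$\vh(3)\geq 2$ & rank one perturbation & \S\ref{sec:tails}\\
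\bottomrule
\end{tabular}
\caption{Bounds on the Hilbert function of a critical ideal.}\label{table}
\end{table}

The first step is the main one, and it alone covers twelve of the fifteen cases
of~\cite{DJNT}. It rests on Proposition~\ref{prop:jacobian}: \emph{a critical
ideal contains the $2\times 2$ Jacobian minors of any two of its elements}.
The closest earlier result to this step is Zheng's theorem~\cite{Zheng} that
Hilbert schemes of points on surfaces with rational double points are
irreducible; see also~\cite{CY}. The step could be deduced from that theorem,
but we prove it directly. The second step is a reduction to the first. The
third is a matrix version of the ray families of~\cite{CJN}
and~\cite[Section~3.4]{DJNT}.

As in~\cite{DJNT}, varieties are quasi-projective, and the base field $\kk$ is
algebraically closed and has characteristic zero.

\section{Prerequisites}\label{sec:prereq}

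\paragraph{Hilbert schemes and smoothability.}
Let $X$ be a smooth irreducible threefold. The reduced subschemes of length $d$
form an irreducible open subset of dimension $3d$ in the Hilbert scheme of $X$,
and its closure consists of the smoothable subschemes. We use the following
standard fact~\cite[Theorem~1.1]{BJ}: smoothability of a finite subscheme of a
smooth variety depends only on the abstract scheme, and holds if and only if
every connected component is smoothable. An ideal is \emph{cleavable} if it is
a limit of ideals supported at two or more points.

\begin{lemma}\label{lem:critical}
\begin{enumerate}
\item If $X$ has a nonsmoothable subscheme of length $d$, then there is a
critical ideal of colength at most $d$.
\item A critical ideal is not cleavable.
\item A critical ideal remains critical after any change of coordinates in
$\kk[[x,y,z]]$.
\item In a flat family of $\mm$-primary ideals of colength $d$, the critical
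members form an open set.
\end{enumerate}
\end{lemma}

\begin{proof}
Every connected finite subscheme of $X$ embeds in $\A^3$. By the fact above, a
nonsmoothable subscheme of $\A^3$ of least length is connected, and we may move
it to the origin. This gives (1). The disconnected subschemes of that length
are smoothable, hence so are their limits, which gives (2). Part (3) holds
because the algebra $T/I$ does not change, and (4) because smoothability is a
closed condition.
\end{proof}

\paragraph{Hilbert functions.}
For an $\mm$-primary ideal $I$ we write $A=T/I$ and $\nn=\mm A$. The Hilbert
function is $\vh(i)=\dim\nn^i/\nn^{i+1}$, so the colength of $I$ is
$\sum\vh(i)$. Let $T_i$ be the space of forms of degree $i$. The
\emph{quadrics of $I$} are the degree two parts of the elements of
$I\cap\mm^2$. They form a subspace of $T_2$ of dimension $6-\vh(2)$.

\paragraph{Commuting matrices.}
Let $M=(M_1,M_2,M_3)$ be commuting $d\times d$ matrices for which a fixed
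vector $e$ is cyclic. Then $I_M=\{u\in T\mid u(M)=0\}$ has colength $d$ and is
supported at the joint eigenvalues of the $M_i$. Cyclicity of $e$ is an open
condition on $M$, and $M\mapsto I_M$ is a morphism to $H_3^d$. Every ideal $I$
of colength $d$ arises in this way, from multiplication by $x,y,z$ on $T/I$
with $e=1$.

\section{Deforming finite schemes in 3-space}\label{sec:methods}

\subsection{Jacobian minors}

For $f,g\in T$, the entries of $J=(J_1,J_2,J_3)=\nabla f\times\nabla g$ are, up
to sign, the $2\times2$ minors of the Jacobian matrix of $f$ and $g$. The vector
field $J$ is tangent to $V(f,g)$. We extend it from points of $V(f,g)$ to
matrix solutions of $f=g=0$. This is an instance of the way double derivations
induce vector fields on representation schemes~\cite{VdB}.

\begin{lemma}\label{lem:field}
Let $\Spec B$ be the scheme of commuting triples $M$ of $d\times d$ matrices
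with $f(M)=g(M)=0$. For every $E\in\Mat_d(\kk)$ there is a $\kk$-derivation
$D\colon B\to B$ such that
\[
  D(\tr M_i)=\tr\bigl(J_i(M)E\bigr)\qquad\text{for } i=1,2,3.
\]
\end{lemma}

\begin{proof}
Write $x_1,x_2,x_3$ for $x,y,z$, and let $M$ be the universal triple over $B$.
The polynomial ring $\kk[x_1,x_2,x_3,x_1',x_2',x_3']$ acts on $\Mat_d(B)$ by
$x_i\ast N=M_iN$ and $x_i'\ast N=NM_i$. Thus $\delta_i=x_i-x_i'$ acts as the
commutator with $M_i$. For $u\in T$ put $u'=u(x_1',x_2',x_3')$. Define divided
differences $\Delta u=(\Delta_1u,\Delta_2u,\Delta_3u)$ by linearity and the
rule
\[
  \Delta_i(x_{j_1}\cdots x_{j_r})
  =\sum_{s\,:\,j_s=i}x_{j_1}\cdots x_{j_{s-1}}\,x'_{j_{s+1}}\cdots x'_{j_r}
  \qquad(j_1\leq\dots\leq j_r).
\]
Then $\delta\cdot\Delta u=u-u'$ by telescoping, and $\Delta u$ becomes
$\nabla u$ when each $x_i'$ is set to $x_i$. Put
\[
  w=\Delta f\times\Delta g,\qquad W_i=w_i\ast E .
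\]

We claim that $M+\eps W$, where $\eps^2=0$, is again a commuting triple on
which $f$ and $g$ vanish. The entries of
\[
  \delta\times w=(g-g')\,\Delta f-(f-f')\,\Delta g
\]
act as zero, so $[M_i,W_j]=[M_j,W_i]$. This says that the triple commutes.
Expanding each monomial of $f$ to first order gives
\[
  f(M+\eps W)=f(M)+\eps\sum_i(\Delta_if)\ast W_i
             =\eps\,(\Delta f\cdot w)\ast E=0,
\]
and likewise for $g$. This proves the claim.

The triple $M+\eps W$ therefore defines a homomorphism $B\to B[\eps]$ which is
the identity modulo $\eps$. It has the form $b\mapsto b+\eps D(b)$ for a
derivation $D$, and $D(\tr M_i)=\tr W_i$. Since the trace is cyclic, we may
replace each $x_j'$ by $x_j$ in $\tr(w_i\ast E)$. The result is
$\tr(J_i(M)E)$.
\end{proof}

\begin{proposition}\label{prop:jacobian}
If $I$ is critical and $f,g\in I$, then the entries of $\nabla f\times\nabla g$
lie in $I$.
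\end{proposition}

\begin{proof}
Choose $N$ with $\mm^{N-1}\subset I$, and add general linear combinations of
$x^N,y^N,z^N$ to $f$ and to $g$. This does not change $\nabla f\times\nabla g$
modulo $I$. By Bertini's theorem, $V(f,g)$ is now a smooth curve away from the
origin.

Let $d$ be the colength of $I$. Every subscheme of $V(f,g)$ of length $d$ whose
support contains a point other than the origin is smoothable. Indeed, its part
at the origin has length less than $d$, and its other components lie on a
smooth curve, so they have the form $\Spec\kk[s]/(s^r)$.

Let $B$ be as in Lemma~\ref{lem:field}, and let $M^0\in\Spec B$ be the triple of
multiplication matrices of $T/I$. Choose an irreducible component $V(\pp)$ of
$\Spec B$ through $M^0$. Suppose that $\tr M_i\notin\pp$ for some $i$. Then at a
general point $M$ of $V(\pp)$ the vector $e$ is cyclic and $M_i$ has a nonzero
eigenvalue, so $I_M$ is smoothable by the previous paragraph. Then the limit
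$I$ is smoothable too, which is false. Hence $\tr M_i\in\pp$ for all $i$.

Every derivation $D$ of $B$ preserves the minimal prime
$\pp$~\cite{Seidenberg}. To see this, take $b\in\pp$ and the least $r\geq1$ with
$b^r=0$ in $B_\pp$. Then $rb^{r-1}D(b)=0$, so $D(b)$ is not a unit of $B_\pp$.
Lemma~\ref{lem:field} now gives $\tr(J_i(M^0)E)=0$ for every $E$. Thus
$J_i(M^0)=0$, that is, $J_i\in I$.
\end{proof}

\subsection{Rank one perturbations}

The next lemma plays the role of the ray families
in~\cite[Section~3.4]{DJNT}. Perturbing a matrix to separate its eigenvalues is
a standard device for commuting triples, see for example~\cite{Sivic12}.

\begin{lemma}\label{lem:rankone}
Let $I$ be critical. If $v\in\nn$ satisfies $yv=zv=0$, then $v\in(y,z)A$.
\end{lemma}

\begin{proof}
Otherwise there is a linear map $\lambda\colon A\to\kk$ which vanishes on
$(y,z)A$ and has $\lambda(v)=1$. Let $M$ be the multiplication triple of $A$ and
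put $E(a)=\lambda(a)v$. The products of $E$ with $M_2$ and $M_3$ vanish in both
orders, so $(M_1+tE,M_2,M_3)$ is a commuting triple. The operator $M_1+tE$ has
trace $t$, and it is singular because its image lies in $\nn$. For $t\neq0$ it
therefore has two distinct eigenvalues. So $I$ is cleavable, contrary to
Lemma~\ref{lem:critical}(2).
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Throughout this section $I$ is a critical ideal with Hilbert function $\vh$. We
change coordinates freely, by Lemma~\ref{lem:critical}(3).

\subsection{Cases with a quadric of rank at least two}\label{sec:ranktwo}

\begin{proposition}\label{prop:ranktwo}
Every quadric of $I$ has rank at most one. Consequently $\vh(1)=3$ and
$\vh(2)\geq5$.
\end{proposition}

\begin{proof}
Suppose that the quadratic part of $f\in I\cap\mm^2$ has rank at least two. We
may take it to be $xy+cz^2$ with $c\in\kk$. Terms $xa+yb$ of $f$ with
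$a,b\in T_r$ and $r\geq2$ are removed, up to terms of higher degree, by the
substitution $x\mapsto x-b$, $y\mapsto y-a$. So we may assume $f=xy-p(z)$ with
$p\in z^2\kk[[z]]$. Adding a high power of $z$ makes $p$ nonzero, and after
multiplying $z$ by a unit we obtain
\[
  f=xy-z^n\in I,\qquad n\geq2 .
\]

We apply Proposition~\ref{prop:jacobian} twice. For the pairs $f,g$ with
$g\in I$, it shows that $I$ is stable under $x\partial_x-y\partial_y$. Hence
$I$ is homogeneous for the grading in which $x,y,z$ have degrees $1,-1,0$. It
also shows that $z\notin I$. Indeed, otherwise take the least $r$ with
$x^r\in I$; the pair $z,x^r$ gives $x^{r-1}\in I$.

Put $e_i=x^i$ and $e_{-i}=y^i$ for $i\geq0$. For any $p\in\kk[z]$ we have
\[
  T/(xy-p)=\bigoplus_{i\in\ZZ}\kk[z]\,e_i .
\]
Call $(i,j)$ a \emph{step} if $|i-j|=1$ and $|j|=|i|+1$. Along each step, one of
the variables $x,y$ sends $e_i$ to $e_j$, and the other sends $e_j$ to $p\,e_i$.
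So for $q_i\in\kk[z]$, the subspace $\bigoplus(q_i)\,e_i$ is an ideal if and
only if
\begin{equation}\label{eq:ideal}
  q_j\mid q_i\quad\text{and}\quad q_i\mid p\,q_j
  \qquad\text{for every step }(i,j).
\end{equation}
Since $I$ is homogeneous and contains a power of $z$, we have
$I/(f)=\bigoplus(z^{l_i})\,e_i$ for some $l_i\geq0$. Here $\sum l_i$ is the
colength of $I$, and $l_0\geq2$ because $z\notin I$. By~\eqref{eq:ideal},
$l_j\leq l_i\leq l_j+n$ for every step.

We now separate the roots of $z^l$, using a periodic variant of Hartshorne's
distraction of monomial ideals~\cite{Hartshorne}. Choose distinct
$c_1,\dots,c_n\in\kk$, extend them by $c_{s+n}=c_s$, and for $t\in\kk$ set
\[
  p_l=\prod_{s=1}^{l}(z-tc_s).
\]
Then $p_l\mid p_{l+1}$ and $p_np_l=p_{l+n}$. Hence~\eqref{eq:ideal} holds for
$p=p_n$ and $q_i=p_{l_i}$, and we get an ideal $I_t\subset T$ containing
$xy-p_n$, with $I_0=I$. For every $t$ the monomials $z^ae_i$ with $a<l_i$ form a
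basis of $T/I_t$, so the family is flat. The minimal polynomial of $z$ on
$T/I_t$ is $p_{l_0}$, which has the distinct roots $tc_1$ and $tc_2$ when
$t\neq0$. Thus $I$ is cleavable, a contradiction.

The sum of two independent quadrics of rank one has rank two. So the quadrics of
$I$ span at most a line, that is, $\vh(2)\geq5$. This forces $\vh(1)=3$, since
$\vh(1)\leq2$ would give $\vh(2)\leq3$.
\end{proof}

\subsection{Cases with one quadric and a short Hilbert function}\label{sec:short}

\begin{proposition}\label{prop:short}
We have $\vh(2)+\vh(4)\geq6$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{prop:ranktwo} we have $\vh(2)=5$ and
$\vh(4)=0$, so $\mm^4\subset I\subset\mm^2$, and we may assume that some
$f\in I$ has quadratic part $x^2$. Choose a complement $V$ to $x^2T_1$ in
$I\cap T_3$, and consider the ideals
\[
  I_t=\kk\cdot(f+tyz)+(x^2+tyz)T_1+V+\mm^4 .
\]
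Then $I_0=I$. The sum is direct for $t=0$, hence for $t$ near $0$, and there the
family is flat. By Lemma~\ref{lem:critical}(4), the general $I_t$ is critical.
But it has a quadric of rank three, contrary to
Proposition~\ref{prop:ranktwo}.
\end{proof}

\subsection[Cases with h(3) at most 1]{Cases with $\vh(3)\leq1$}\label{sec:tails}

\begin{proposition}\label{prop:tails}
We have $\vh(3)\geq2$.
\end{proposition}

\begin{proof}
Suppose that $\vh(3)\leq1$. Cubes of linear forms span $T_3$, so by Nakayama's
lemma we may assume $\nn^3=x^3A$. Write $x^2y=ax^3$ and $x^2z=bx^3$ with
$a,b\in A$. Replacing $y$ by $y-ax$ and $z$ by $z-bx$, we get $x^2y=x^2z=0$ in
$A$. By Lemma~\ref{lem:rankone},
\[
  x^2=\alpha y+\beta z\qquad\text{for some }\alpha,\beta\in A .
\]
As $\vh(1)=3$, both $\alpha$ and $\beta$ lie in $\nn$, so this relation gives
$\vh(2)\leq5$. Multiplying it by $x^2$ gives $x^4=0$, so $\nn^4=x^3\nn=0$. This
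contradicts Proposition~\ref{prop:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:ranktwo}, \ref{prop:short}, and~\ref{prop:tails}, the
colength of a critical ideal is at least
\begin{equation}\label{eq:count}
  \vh(0)+\vh(1)+\bigl(\vh(2)+\vh(4)\bigr)+\vh(3)\geq1+3+6+2=12 .
\end{equation}
By Lemma~\ref{lem:critical}(1), every subscheme of $X$ of length $d\leq11$ is
smoothable. So the Hilbert scheme of $d$ points of $X$ is irreducible of
dimension $3d$.
\end{proof}

\section{Smoothability of algebras of length 12}\label{sec:12}

By~\eqref{eq:count} and Proposition~\ref{prop:ranktwo}, a critical ideal of
colength $12$ has Hilbert function $(1,3,6,2)$ or $(1,3,5,2,1)$. We exclude
both.

\begin{lemma}\label{lem:1362}
No critical ideal has Hilbert function $(1,3,6,2)$.
\end{lemma}

\begin{proof}
The ideals with this Hilbert function are $V+\mm^4$ for $V\in\Gr(8,T_3)$.
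Consider
\[
  \mu_V\colon yT_1+zT_1\to(T_3/V)^{\oplus2},\qquad q\mapsto(yq,zq).
\]
If $V$ is spanned by the monomials other than $xyz$ and $y^2z$, then the images
of $xy,xz,y^2,yz$ form a basis of the target. So $\mu_V$ is onto for general
$V$. For such $V$ there is $q\in yT_1+zT_1$ such that $v=x^2-q\in A$ is killed
by $y$ and $z$. We have $v\notin(y,z)A$, because the ideal lies in $\mm^3$. By
Lemma~\ref{lem:rankone}, the general member of this irreducible family is not
critical. By Lemma~\ref{lem:critical}(4), no member is.
\end{proof}

\begin{lemma}\label{lem:13521}
No critical ideal has Hilbert function $(1,3,5,2,1)$.
\end{lemma}

\begin{proof}
Suppose that $I$ is such an ideal. Write $I=\kk f+(I\cap\mm^3)$. It is enough to
find $u\in\mm^2$ with $\mm u\subset I$ whose class in $\nn^2/\nn^3$ is nonzero.
Indeed, the quadratic parts of $f$ and $u$ are then independent, and the ideals
$\kk(f+tu)+(I\cap\mm^3)$ form a flat family. Its general member is critical and
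has a quadric of rank at least two, contrary to
Proposition~\ref{prop:ranktwo}.

Put $G_i=\nn^i/\nn^{i+1}$ and $U=\{q\in G_2\mid G_1q=0\}$. Let $r\in\{1,2\}$ be
the rank of the pairing $G_1\times G_3\to G_4\cong\kk$. The preimage
$\tilde U\subset\nn^2$ of $U$ has dimension $\dim U+3$. Since $\nn^5=0$,
multiplication defines a map $\tilde U\to\Hom(G_1,\nn^4)\cong\kk^3$. Its kernel
is killed by $\nn$, has dimension at least $\dim U$, and meets $\nn^3$ in
dimension $3-r$. So $u$ exists provided that $\dim U>3-r$.

Suppose that $r=2$. We may assume $yG_3=0$. Then $yG_2\subset G_3$ pairs to zero
with $G_1$, so $yG_2=0$. Thus $U\supset yG_1$, and $\dim U\geq2$ because $I$ has
only one quadric up to scalar.

Suppose that $r=1$. We may assume $yG_3=zG_3=0$, so that $x^4$ spans $G_4$. Let
$K\subset T_3$ be the $8$-dimensional space of cubic parts of elements of
$I\cap\mm^3$. A form $c\in K$ has no $x^3$ term, because $xc=0$ in $G_4$. So
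$c\equiv x^2\ell_c$ modulo $(y,z)^2$, for a linear form $\ell_c$ in $y,z$. If
$g,g'\in I\cap\mm^3$ have cubic parts $c,c'$, then
$\partial_yg\,\partial_zg'-\partial_zg\,\partial_yg'$ has class
$\det(\ell_c,\ell_{c'})\,x^4$ in $G_4$. This class is zero by
Proposition~\ref{prop:jacobian}, so we may assume that every $\ell_c$ is a
multiple of $y$. Then $K$ lies in the span of the eight monomials other than
$x^3$ and $x^2z$, and hence equals it. It follows that $U$ contains the classes
of $xy,y^2,yz,z^2$, so $\dim U\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:12}]
By~\eqref{eq:count} and Lemmas~\ref{lem:1362} and~\ref{lem:13521}, there is no
critical ideal of colength at most $12$. Now apply
Lemma~\ref{lem:critical}(1).
\end{proof}

\end{document}
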